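\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\mathsf{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp Non-localization of Eigenvectors of High Girth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that an eigenvector of a $(d+1)$-regular graph of girth $g$ has an $\e$ fraction of its $\ell_2^2$ mass on a set $S$. The bound of Ganguly and Srivastava states that $|S|=\Omega_d(\e d^{\e g/4})$. We prove that $|S|\ge d^{(\min\{\e,1/2\}/2-o(1))g}$ for eigenvalues inside $(-2\sqrt d,2\sqrt d)$ and not too close to its endpoints. This exponent is optimal for every $d\ge2$ and every $\e\le 1/2$, and improving it for any $\e>1/2$ would improve the Moore bound by an exponential factor. Near the endpoints the answer changes: over all eigenvalues, the optimal exponent is $(0.4107\ldots+o(1))\e g$ as $\e\to0$, again for every $d$. We also remove the prefactor $\e$. The main step enlarges $S$ to a set whose exterior, as seen by a wave emitted from $S$, is nearly a union of disjoint trees.
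\end{abstract}

\section{Introduction}
Eigenvectors of random regular graphs are almost completely delocalized \cite{BHY}. For deterministic graphs, most eigenvectors equidistribute under expansion and girth assumptions \cite{ALM}, but individual ones can be far from flat. This paper concerns what girth alone says about every eigenvector.

Brooks and Lindenstrauss \cite{BL} showed that in a $(d+1)$-regular graph of girth $g$, a set carrying an $\e$ fraction of the mass of an eigenvector has size $\Omega_d(\e^2d^{2^{-7}\e^2g})$. Ganguly and Srivastava made the exponent linear in $\e$. Below, $d\ge2$, eigenvectors are real eigenvectors of the adjacency matrix $A$, and $\|v_S\|_2^2=\sum_{x\in S}v(x)^2$.

\begin{theorem}[\cite{GS}]\label{thm:gs}
If $v$ is a unit eigenvector of a $(d+1)$-regular graph of girth $g$ and $\|v_S\|_2^2\ge\e$, then\footnote{We compare with the bound as stated. Its proof takes $r\approx\e g/8$ in an estimate of order $d^{-r/2}$, which seems to give $1/16$ in place of $1/4$. Nothing here depends on this.} $|S|\ge \e d^{\e g/4}/(2d^2)$.
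\end{theorem}

They also gave examples with $|S|=d^{O(\e g)}$. Alon, Ganguly and Srivastava \cite{AGS} improved these examples and made them near-Ramanujan (see also \cite{Sa}); at $\e=1$ their sets have size $O((2d-1)^{g/2})$. Related results bound the $\ell_p$ norms \cite{BLM} and the supports \cite{LMS} of eigenvectors. To our knowledge, the constant in the exponent of Theorem \ref{thm:gs} had not been improved, and its optimal value was not known for any $\e$.

Our main result doubles this constant for $\e\le1/2$.

\begin{theorem}\label{thm:main}
For $d\ge2$ and $0<\delta<1/4$ there is a constant $C$ with the following property. Let $G$ be $(d+1)$-regular with girth at least $g\ge3$, and let $v$ be a unit eigenvector with eigenvalue $2\sqrt d\cos\theta$, $0<\theta<\pi$. If $\|v_S\|_2^2\ge\e>0$, then
$$|S|\ge\min\left\{g^{-C}e^{-C/\sin\theta}\,d^{\e g/2},\ d^{(1/4-\delta)g}\right\}.$$
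\end{theorem}

Thus $|S|\ge d^{(\min\{\e,1/2\}/2-o(1))g}$ whenever $g\sin\theta\to\infty$. When $\sin\theta$ has order $1/g$ this conclusion fails, and a different constant appears:
$$\kappa:=\max_{x>0}\Big(1-\frac{\sin x}{x}\Big)=1.2172\ldots,\qquad \frac1{2\kappa}=0.4107\ldots.$$

\begin{theorem}\label{thm:all}
For $d\ge2$ and $0<\delta<1/4$ there are $c,\e_0>0$ with the following property. Let $G$ be $(d+1)$-regular with girth at least $g$, let $v$ be any unit eigenvector, and let $\|v_S\|_2^2\ge\e>0$. Then:
\begin{enumerate}
\item $|S|\ge c\,d^{\min\{0.3\e,\,1/4-\delta\}g}$.
\item If $\e\le\e_0$, then $|S|\ge c\,d^{(\frac1{2\kappa}-\delta)\e g}$.
\end{enumerate}
\end{theorem}

This improves the exponent in Theorem \ref{thm:gs} for all eigenvalues and every fixed $\e<1$. It also gives $g=O_d((1+\log|S|)/\e)$, without the additive $\log(1/\e)$ of \cite{GS}. The constants $1/2$ and $1/(2\kappa)$ are both optimal in every degree.

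\begin{theorem}\label{thm:lb}
Let $d\ge2$ and $\delta>0$.
\begin{enumerate}
\item For infinitely many $g$ there are a $(d+1)$-regular graph of girth at least $g$ and a unit eigenvector $v$ with eigenvalue $0$ such that, for every $\e\in(0,1]$, some set $S$ has $\|v_S\|_2^2\ge\e$ and $|S|=O_{d,\delta}(d^{(1/2+\delta)\e g})$.
\item For every sufficiently small $\e$ and infinitely many $g$ there are a $(d+1)$-regular graph of girth at least $g$, a unit eigenvector $v$ and a set $S$ with $\|v_S\|_2^2\ge\e$ and $|S|\le d^{(\frac1{2\kappa}+\delta)\e g}$.
\end{enumerate}
\end{theorem}

\begin{remark}[The Range $\e>1/2$]
Here we do not determine the exponent, and the obstacle is the Moore bound. Take a $(d+1)$-regular graph with $n$ vertices and girth $g_0$, pass to its bipartite double cover, and subdivide every edge. The vector equal to $\pm1$ on the two sides and $0$ on the new vertices has eigenvalue $0$. The last step in the proof of Lemma \ref{lem:glue} makes the graph regular. This gives girth at least $g=2g_0$ and an eigenvector supported on $2n$ vertices.

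So a bound $|S|\ge d^{(1/4+\eta)g}$, for even one $\e\le1$, would give $n\ge\frac12d^{(1/2+2\eta)g_0}$. It is open whether the Moore bound $n\ge d^{g_0/2-1}$ admits such an improvement (see \cite{KR} for a recent account). If it does not, Theorem \ref{thm:main} has the optimal exponent for all $\e$. In any case the exponent $\e g/2$ cannot persist up to $\e=1$, because the graphs of \cite{LPS} give supports of size $O(d^{3g/8})$.
\end{remark}

\begin{remark}[Earlier Ideas]
Testing against Chebyshev polynomials comes from \cite{BL,GS}, and the cosine kernel in Section \ref{sec:all} from \cite{BLM}. Green functions of trees and their conserved current are used in \cite{LMS}. Positivity of the Ihara--Bass matrix was applied to girth and expansion in \cite{HKM,HMMP}. Lemma \ref{lem:collide} counts walks as in the irregular Moore bound \cite{AHL}, and Lemma \ref{lem:power} tests an equation against a power of its solution, as in Moser iteration. Our examples use the antisymmetric gluing of \cite{GS} and the Erd\H{o}s--Sachs switching \cite{ES} in the form given in \cite{AGS}.
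\end{remark}

\subsection{Why the exponent is $\e g/2$: the case of a ball}
We first describe the argument informally. A radial eigenfunction on the tree, with $\theta$ fixed, has roughly equal mass on each pair of levels. A ball of radius $t$ has about $d^t$ vertices and holds a fraction $2t/g$ of the mass of the ball of radius $g/2$. We show that no set of size $d^t$, $t<g/4$, does much better.

We enlarge $S$ by a factor polynomial in $g$ to a \emph{core} $R$. If $S$ is a sphere, for instance, the core contains the ball inside it. A wave emitted from $S$ that leaves $R$ then sees nearly disjoint trees of depth $L\approx g/2-t$. In suitable units, the mass of $S$ is at most $t$ times the flux out of $R$, while the $L$ outer levels have mass at least $L$ times this flux. Hence $\e/(1-\e)\le t/L$ up to small errors, which is $\e\le2t/g$.

\section{Sharp Upper Bound}\label{sec:ub}
In this section we prove Theorems \ref{thm:main} and \ref{thm:all}. Constants $C,c$ and implicit constants depend only on $d$ and $\delta$. Both theorems are trivial for bounded $g$, so we assume that $g$ is large. Norms are $\ell_2$ norms and operator norms. Put
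$$z=d^{-1/2},\quad m=\lceil g/2\rceil-1,\quad u=v1_S,\quad t=\log_d|S|.$$
From now on $\e$ denotes $\|u\|^2$, and we may assume $t\le(1/4-\delta)g$.

Let $B_s$ be the matrix counting non-backtracking walks of length $s$. Two given vertices are joined by at most one such walk of length $\le m$, and hence by at most $Cd^{s-m}$ of length $\le s$ when $s\ge m$. In any $(d+1)$-regular graph the Chebyshev polynomials satisfy
\begin{equation}\label{eq:cheb}
U_s(A/2\sqrt d)=z^s\sum_{0\le i\le s/2}B_{s-2i},\qquad 2T_s=U_s-U_{s-2}\quad(s\ge1,\ U_{-1}=0).
\end{equation}
Since $\|u\|_1^2\le\e|S|$, it follows that
\begin{equation}\label{eq:window}
|\langle u,T_s(A/2\sqrt d)u\rangle|\le C\e|S|z^{\min\{s,g-s\}}.
\end{equation}

We identify a vertex set $\Gamma$ with its induced subgraph, and call it \emph{small} if $|\Gamma|\le d^{(1/4-\delta/2)g}$. Write $A_\Gamma$, $\Delta_\Gamma$ and $B_s^\Gamma$ for its adjacency, degree and non-backtracking walk matrices. The usual three-term recurrence for $B_s^\Gamma$ gives the Ihara--Bass identity
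\begin{equation}\label{eq:ib}
H_\Gamma(y)\sum_{s\ge0}y^sB_s^\Gamma=(1-y^2)I,\qquad H_\Gamma(y):=I-yA_\Gamma+y^2(\Delta_\Gamma-I).
\end{equation}

\begin{lemma}[Small Sets]\label{lem:small}
Let $\Gamma$ be small and $p=1-\delta$. The series in \eqref{eq:ib} converges for $|y|\le z^p$, and $H_\Gamma(y)$ is positive definite for $0\le y\le z^p$. Moreover,
\begin{equation}\label{eq:norm}
z^s\|B_s^\Gamma\|\le g\,d^{(1-\delta g)\lfloor s/m\rfloor/2}\qquad(s\ge0).
\end{equation}
\end{lemma}
\begin{proof}
We have $B^\Gamma_{s+m}\le B^\Gamma_sB^\Gamma_m$ entrywise, and $\|B_m^\Gamma\|\le|\Gamma|$. Since $z^{pm}|\Gamma|\le d^{1/2-\delta g/4}<1$, the series converges. So $H_\Gamma(y)$ is invertible on $[0,z^p]$. As $H_\Gamma(0)=I$, it is positive definite there.

Attach infinite trees to $\Gamma$ to obtain a $(d+1)$-regular graph $X$. A non-backtracking walk that enters one of these trees never comes back. Hence the series also converges for every finite $Y$ with $\Gamma\subseteq Y\subseteq X$, and $0\prec H_Y(z)\preceq2I-zA_Y$. By Perron--Frobenius, $\|A_X\|\le2\sqrt d$. Applying \eqref{eq:cheb} in $X$ gives $z^s\|B_s^\Gamma\|\le s+1$. Use this for $s<m$, together with $z^m\|B_m^\Gamma\|\le d^{(1-\delta g)/2}$, to get \eqref{eq:norm}.
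\end{proof}

Let $R\supseteq S$ be small, and let $b(x)$ be the number of neighbors of $x\in R$ outside $R$. For $\theta\in[0,\pi]$ and $\zeta=ze^{i\theta}$, define the \emph{outgoing wave} on $R$ and its normalized flux by
$$f=\frac{\zeta}{1-\zeta^2}\sum_{s\ge0}\zeta^sB^R_su,\qquad W(\theta)=2\sin^2\theta\sum_{x\in R}b(x)|f(x)|^2.$$
Regarding $b$ as a diagonal matrix, \eqref{eq:ib} says that
\begin{equation}\label{eq:f}
(2\sqrt d\cos\theta-A_R-\zeta b)f=u.
\end{equation}
Let $\D_n(\theta)=\frac{\sin n\theta}{n\sin\theta}$. For $0\le\theta\le\pi/2$ put
$$K_n(\theta)=K_n(\pi-\theta)=\begin{cases}1-\D_n(\theta)&\text{if }n\theta\le2\pi,\\ 1+|\D_n(\theta)|&\text{otherwise.}\end{cases}$$
Then $K_n(\theta)\le1+1/(n\sin\theta)$ and $K_n(\theta)\le n^2\theta^2$. Also $\max K_n\to\kappa$ as $n\to\infty$, because $1/(2\pi)<\kappa-1$.

\begin{lemma}[Flux]\label{lem:flux}
If $N$ is an integer with $3\le N\le m$ and $d^{N/2}\ge N^2|S|$, then for all $\theta$,
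$$W(\theta)\le(1+C/N)\,\e NK_N(\theta)/2.$$
\end{lemma}
\begin{proof}
Let $\omega_s=z^s\sum_{0\le i\le s/2}\langle u,B^R_{s-2i}u\rangle$, so that $\omega_0=\e$ and $u^Tf=z\sum_s\omega_se^{i(s+1)\theta}$. Pairing \eqref{eq:f} with $\bar f$ gives $\Im(u^Tf)=z\sin\theta\sum_xb(x)|f(x)|^2$. Hence
\begin{equation}\label{eq:W}
W(\theta)=2\sum_{s\ge0}\omega_s\sin\theta\sin(s+1)\theta=\omega_0+\sum_{s\ge1}(\omega_s-\omega_{s-2})\cos s\theta,
\end{equation}
where $\omega_{-1}=0$. Walks of length at most $m$ contribute at most $\e|S|z^s$ to $|\omega_s|$, and \eqref{eq:norm} controls the longer ones. So
\begin{equation}\label{eq:tail}
\tau:=2\sum_{s\ge N-2}(s+1)|\omega_s|\le C\e\big(N|S|z^N+g^3d^{-\delta g/2}\big)\le C\e/N.
\end{equation}
In the first sum in \eqref{eq:W}, replace the terms $s\ge N-2$ by $\tau\sin^2\theta$. The result is a cosine polynomial $\widetilde W\ge W\ge0$ of degree less than $N$. It has mean $\e+\tau/2$ and vanishes at $0$ and $\pi$. By symmetry it suffices to bound it for $0<\theta\le\pi/2$.

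By the Fej\'er--Riesz theorem, $\widetilde W(\theta)=|\sum_jq_je^{ij\theta}|^2$, where $j=-\frac{N-1}2,\dots,\frac{N-1}2$, the $q_j$ are real, $\|q\|^2=\e+\tau/2$, and $\sum q_j=0$. Let $\mathbf s=(\sin j\theta)_j$, and let $\mathbf c'$ be the projection of $(\cos j\theta)_j$ orthogonal to the constants. These two vectors are orthogonal, so
$$\widetilde W(\theta)=\langle q,\mathbf c'\rangle^2+\langle q,\mathbf s\rangle^2\le\|q\|^2\max\{\|\mathbf c'\|^2,\|\mathbf s\|^2\}.$$
Here $\|\mathbf s\|^2=\frac N2(1-\D_N(\theta))$ and $\|\mathbf c'\|^2=\frac N2(1+\D_N(\theta)-2\D_N(\theta/2)^2)$. It remains to check that $\D_N(\theta)\le\D_N(\theta/2)^2$ when $N\theta\le2\pi$. For $N\theta\ge\pi$ the left side is nonpositive. For $N\theta<\pi$ the inequality is equivalent to $N\tan(\theta/2)\le\tan(N\theta/2)$, which holds by convexity.
\end{proof}

The \emph{depth} of a vertex is its distance from $R$. Give each vertex of depth $j\ge1$ a parent of depth $j-1$. This defines a forest rooted at $R$; let $r(x)\in R$ be the root of $x$. A \emph{collision} is an edge that is neither in the forest nor inside $R$. Let $n_j$ count the collisions whose deeper endpoint has depth $j$, with $n_0=0$. The next lemma is the main step. Its proof is in Section \ref{sec:core}.

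\begin{lemma}[Core]\label{lem:core}
There are a small set $R\supseteq S$, a number $\ell>0$ and an integer $L=g/2-t-O(\log g)$ such that:
\begin{enumerate}
\item $|f(x)|\le C\ell$ for all $\theta$ and all $x\in R$ with $b(x)>0$.
\item $\ell^2d^{-j}n_j\le g^{-20}$ for $1\le j\le L+1$.
\end{enumerate}
\end{lemma}

Fix this $R$ and $L$. Let $N\ge3$ be least with $d^{N/2}\ge N^2|S|$, so that $2t\le N\le2t+C\log g\le m$.

\begin{lemma}[Mass Outside the Core]\label{lem:key}
If $v$ has eigenvalue $2\sqrt d\cos\theta$ with $0<\theta<\pi$, and $\e\ge1/g$, then
$$2L(1-|\D_L(\theta)|)\,\e\le(1+C/N)\,NK_N(\theta)\,(1-\e).$$
\end{lemma}
\begin{proof}
Define
$$Y_0=z\sum_{x\in R}b(x)f(x)v(x),\qquad Y_j=z^{j-1}\sum_{x\text{ of depth }j}f(r(x))v(x)\quad(j\ge1).$$
For $1\le j\le L$, multiply the eigenvector equation at each $x$ of depth $j$ by $z^jf(r(x))$ and sum. Without collisions this would give $Y_{j+1}+Y_{j-1}=2\cos\theta\,Y_j$. Collisions contribute extra neighbors at depth $j$ and missing children at depth $j-1$. The discrepancy is a sum of $O(n_{j-1}+n_j+n_{j+1})$ terms of size $O(\ell z^j|v(x)|)$, in which each vertex $x$ occurs $O(1)$ times. By Cauchy--Schwarz and Lemma \ref{lem:core}, it is $O(g^{-10})$. In the same way, pairing \eqref{eq:f} with $v$ gives
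$$\e=\sum_{x\in R}f(x)\Big(\sum_{y\sim x,\ y\notin R}v(y)-\zeta b(x)v(x)\Big)=Y_1-e^{i\theta}Y_0+O(g^{-10}).$$
By induction, $Y_{j+1}-e^{i\theta}Y_j=\e e^{-ij\theta}+O(g^{-9})$. So for some complex number $Z$,
$$Y_j=\frac{i\e}{2\sin\theta}e^{-ij\theta}+Ze^{ij\theta}+O(g^{-8})\qquad(1\le j\le L).$$

Let $j_0=(L+1)/2$, $\mathbf c_j=\cos(j-j_0)\theta$ and $\mathbf s_j=\sin(j-j_0)\theta$ for $1\le j\le L$. These vectors are orthogonal, with squared norms $\frac L2(1\pm\D_L(\theta))$. Set
$$\chi=-ie^{ij_0\theta}\sin\theta\Big(\frac{\mathbf c}{\|\mathbf c\|^2}+\frac{i\mathbf s}{\|\mathbf s\|^2}\Big).$$
Then $\sum\chi_je^{ij\theta}=0$ and $\sum\chi_je^{-ij\theta}=-2i\sin\theta$. Moreover $\|\chi\|\le2$, since $L(1-|\D_L(\theta)|)\ge2-2|\cos\theta|\ge\sin^2\theta$. Hence $\sum\chi_jY_j=\e+O(g^{-7})$.

Let $w(x)=z^{j-1}\Re(\chi_jf(r(x)))$ at depths $j=1,\dots,L$, and $w=0$ elsewhere. Since $v$ is real, $\langle w,v\rangle=\e+O(g^{-7})$. A root $x$ has at most $b(x)d^{j-1}$ descendants of depth $j$, so
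$$\|w\|^2\le\sum_{x\in R}b(x)\sum_j\big(\Re(\chi_jf(x))\big)^2\le\frac{\sin^2\theta\sum_xb(x)|f(x)|^2}{\min\{\|\mathbf c\|^2,\|\mathbf s\|^2\}}=\frac{W(\theta)}{L(1-|\D_L(\theta)|)}.$$
As $w$ vanishes on $S$, we have $\langle w,v\rangle^2\le(1-\e)\|w\|^2$. Now apply Lemma \ref{lem:flux} and divide by $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\e<1/g$ is trivial. Otherwise Lemma \ref{lem:key} gives
$$\e(2L-2/\sin\theta)\le(1-\e)(N+C/\sin\theta),$$
so $\e(N+2L)\le N+C/\sin\theta$. Since $N+2L\ge g-C\log g$, we obtain
$$\e g\le2\log_d|S|+C\log g+C/\sin\theta.\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lem:core}}\label{sec:core}
Deep collisions are rare for every small set. Shallow collisions are controlled by the choice of $R$. We treat the deep ones first.

\begin{lemma}[Deep Collisions]\label{lem:collide}
Fix $\alpha>0$, let $k=\lceil\alpha\log_dg\rceil$, and let $g$ be sufficiently large. For every nonempty small set $R$,
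$$n_j\le C|R|d^{j-\delta k}\qquad\text{whenever }k<j\le m-\log_d|R|-k.$$
\end{lemma}
\begin{proof}
Each collision counted by $n_j$, together with the forest paths to the roots of its endpoints, gives a different non-backtracking walk from $R$ to $R$ of length at most $2j+1$. If $2j\ge m$, this shows $n_j\le C|R|^2d^{2j-m}\le C|R|d^{j-k}$.

Now let $2j+1\le m$, and suppose that $n_j\ge|R|d^{j-\delta k}$. Form a multigraph on the at most $2|R|d^{j-k}$ vertices of depth $j-k$: each of the $n_j$ collisions joins the ancestors of its two endpoints. There are no loops, since $2k+1<g$. Repeatedly delete vertices of degree less than $\frac14d^{(1-\delta)k}$. At least $\frac12|R|d^{j-\delta k}$ edges remain. So there are at least
$$|R|d^{j-\delta k}\big(\tfrac18d^{(1-\delta)k}\big)^i$$
directed non-backtracking walks with $i+1$ edges in the multigraph.

Lift such a walk to $G$ by joining consecutive collisions through the forest, and joining both ends to their roots. The lift is non-backtracking, determines the original walk, and has length at most $2j+1+i(2k+1)$. For $i=\lfloor(m-2j-1)/(2k+1)\rfloor$ this length is at most $m$, so there are at most $|R|^2$ lifts. Therefore
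$$\log_d|R|\ge(1-\delta)(j+ik)-\delta k-3i=(1-\delta)g/4-o(g),$$
which contradicts the smallness of $R$.
\end{proof}

Let $\bar u=|u|+|S|^{-1/2}1_S$, so that $\|\bar u\|\le2$. For a small set $\Gamma\supseteq S$, define
$$\phi=\phi_\Gamma=\sum_{s\ge0}z^sB_s^\Gamma\bar u.$$
By \eqref{eq:norm}, $\|\phi\|\le Cg^2$. For an edge $xy$ of $\Gamma$, let $a(x,y)$ be the contribution to $\phi(x)$ of the walks whose last step is not from $y$, including the walk of length zero. Then
\begin{equation}\label{eq:msg}
\phi(x)=a(x,y)+za(y,x),\qquad a(y,y')\ge za(x,y)\quad(y'\sim y,\ y'\ne x).
\end{equation}
In particular $\phi(y)-z\phi(x)=(1-z^2)a(y,x)\ge0$. The product $a(x,y)a(y,x)$ is the weight of the walks from $S$ to $S$ through $xy$. The next lemma shows that such walks rarely pass where $\phi$ is small. Edges on which $\phi$ vanishes are omitted from the sum.

\begin{lemma}[Returning Walks]\label{lem:power}
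For every small $\Gamma\supseteq S$,
$$\sum_{xy\in E(\Gamma)}\frac{a(x,y)a(y,x)}{\max\{\phi(x),\phi(y)\}^{2\delta}}\le Cg^2|S|^\delta.$$
\end{lemma}
\begin{proof}
Let $p=1-\delta$. Orient each edge $xy$ so that $\phi(y)=\sigma\phi(x)$ with $z\le\sigma\le1$. By Lemma \ref{lem:small}, $\langle\phi^p,H_\Gamma(z^p)\phi^p\rangle\ge0$. Expanding this over the edges gives
$$\sum_x\phi(x)^{2p}\ge\sum_{xy}\phi(x)^{2p}\Big(\sigma^{2p}-\frac{(\sigma^p-z^p)^2}{1-z^{2p}}\Big).$$
Pairing the equation $H_\Gamma(z)\phi=(1-z^2)\bar u$ with $\phi^{2p-1}$ gives
$$\sum_x\phi(x)^{2p}=\langle\bar u,\phi^{2p-1}\rangle+\sum_{xy}\phi(x)^{2p}\Big(\sigma^{2p}-\frac{(\sigma-z)(\sigma^{2p-1}-z)}{1-z^2}\Big).$$
Subtracting, we obtain
\begin{equation}\label{eq:gain}
\sum_{xy}\phi(x)^{2p}\Big(\frac{(\sigma-z)(\sigma^{2p-1}-z)}{1-z^2}-\frac{(\sigma^p-z^p)^2}{1-z^{2p}}\Big)\le\langle\bar u,\phi^{2p-1}\rangle.
\end{equation}
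We claim that the bracket is at least $c(\sigma-z)$. Write $\sigma=e^{-s}$ and $z=e^{-\beta}$, with $0\le s\le\beta$. The bracket equals $e^{-ps}\Phi(s)$, where
$$\Phi(s)=\frac{\cosh(\beta-ps)-\cosh(1-p)s}{\sinh\beta}-\frac{\cosh p(\beta-s)-1}{\sinh p\beta}.$$
We have $\Phi(\beta)=0$ and $\Phi(0)=\tanh(\beta/2)-\tanh(p\beta/2)>0$. Also
$$\Phi''-p^2\Phi=\frac{(2p-1)\cosh(1-p)s}{\sinh\beta}-\frac{p^2}{\sinh p\beta}\le0,$$
because $2p-1\le p^2$ and $\sinh(p\beta)\cosh((1-p)\beta)\le\sinh\beta$. By the maximum principle, $\Phi(s)\ge\Phi(0)\sinh(p(\beta-s))/\sinh(p\beta)$. This proves the claim.

Finally, $a(x,y)a(y,x)=\phi(x)^2(1-z\sigma)(\sigma-z)/(1-z^2)^2\le4\phi(x)^2(\sigma-z)$. By H\"older's inequality, the right side of \eqref{eq:gain} is at most $\|\bar u\|\,\|\phi\|^{1-2\delta}|S|^\delta\le Cg^2|S|^\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $\alpha=25/\delta$, $k=\lceil\alpha\log_dg\rceil$ and $\ell=g^{-\alpha}|S|^{-1/2}$. Start with $R_0=S$. Let $\Gamma_i$ be the set of vertices within distance $k$ of $R_i$, and let $R_{i+1}=\{x\in\Gamma_i:\phi_{\Gamma_i}(x)\ge\ell\}$. If $\Gamma_i$ is small, then
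\begin{equation}\label{eq:size}
|R_{i+1}|\le Cg^4\ell^{-2},
\end{equation}
so $|\Gamma_{i+1}|\le g^C|S|$ and $\Gamma_{i+1}$ is small too. We have $R_0\subseteq R_1$, and $\phi_\Gamma$ increases with $\Gamma$. So the sets increase and eventually stabilize. Call the limits $R$ and $\Gamma$. Then $R=\{\phi\ge\ell\}$ for $\phi=\phi_\Gamma$, and $\Gamma$ is the $k$-neighborhood of $R$. Put $L=\lfloor m-\log_d|R|\rfloor-k-1$.

If $x\in R$ has a neighbor $y\notin R$, then $|f(x)|\le2\phi(x)\le2\phi(y)/z\le C\ell$. This is the first assertion.

For such $x$ and $y$ we have $\phi(x)>\phi(y)$, so \eqref{eq:msg} gives $a(x,y)>a(y,x)$ and hence $a(x,y)\ge\ell/2$. Propagating this along the forest by \eqref{eq:msg}, we find that a collision $xy$ counted by $n_j$, $j\le k$, has $a(x,y),a(y,x)\ge z^j\ell/2$. One of its endpoints is outside $R$, so $\max\{\phi(x),\phi(y)\}\le\ell/z$. Lemma \ref{lem:power} now yields
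$$\ell^2d^{-j}n_j\le Cg^2(\ell^2|S|)^\delta=Cg^{-48}\qquad(j\le k).$$
For $k<j\le L+1$, Lemma \ref{lem:collide} and \eqref{eq:size} give $\ell^2d^{-j}n_j\le Cg^4d^{-\delta k}\le Cg^{-21}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:all}
\begin{proof}[Proof of part 2]
It suffices to show that for each $\eta>0$ there are $h_0,C_\eta>0$ such that
\begin{equation}\label{eq:smallt}
t\le h_0g\quad\Longrightarrow\quad\e g\le(2\kappa+\eta)t+C_\eta.
\end{equation}
In this proof, let $N$ be the least integer $N\ge N_0$ with $d^{N/2}\ge N^2|S|$. The notation $o(1)$ refers to taking $N_0$ large, $h_0$ small, and then $g$ large. Thus $N/g=o(1)$ and $N\le(2+o(1))t+O_{N_0}(1)$. Let $R$ be the $N$-neighborhood of $S$, which is small, and let $W$ be its flux.

Suppose that the eigenvalue $\lambda$ is nonnegative; otherwise reflect the polynomial below. Write $\lambda=2\sqrt d\cos\theta$ if $\lambda\le2\sqrt d$, and put $\theta=0$ if not. Let $M$ be the largest odd integer at most $g-N$, and set
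$$P=1+2\sum_{j=1}^{(M-1)/2}\cos(j\theta)T_j,\qquad P^2=\sum_{s<M}\gamma_sT_s.$$
Then $|\gamma_s|\le2\gamma_0$ and $P(\lambda/2\sqrt d)\ge\gamma_0=\frac M2(1+\D_M(\theta))\ge M/4$.

By \eqref{eq:cheb} and \eqref{eq:W}, the numbers $\langle u,T_s(A/2\sqrt d)u\rangle$ and $\frac1\pi\int_0^\pi W(y)\cos(sy)\,dy$ agree for $s\le N$. By \eqref{eq:window} and \eqref{eq:tail}, their absolute values have sum $O(\e)$ over $N<s<M$. Since $\langle u,v\rangle=\e$, we get
\begin{equation}\label{eq:P}
\gamma_0^2\e^2\le\|P(A/2\sqrt d)u\|^2\le\frac1\pi\int_0^\pi P(\cos y)^2W(y)\,dy+C\gamma_0\e.
\end{equation}

If $\theta\ge(NM)^{-1/2}$, then $\gamma_0=(1+o(1))g/2$. Lemma \ref{lem:flux} gives $W\le(\kappa+o(1))\e N/2$, so \eqref{eq:P} implies $\e g\le(\kappa+o(1))N$.

If $\theta<(NM)^{-1/2}$, split the integral at $y_1=2(NM)^{-1/2}$. For $y\le y_1$ we have $K_N(y)\le4N/M$, so $W(y)=o(\e N)$. For $y>y_1$ we have
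$$|P(\cos y)|=\tfrac M2\big|\D_M(\tfrac{y-\theta}2)+\D_M(\tfrac{y+\theta}2)\big|\le C/y,$$
so this range contributes at most $C\e N\sqrt{NM}=o(\e N\gamma_0)$. Hence $\e g=o(N)$. In both cases \eqref{eq:smallt} follows.
\end{proof}

\begin{proof}[Proof of part 1]
Suppose that $|S|/d^{\min\{0.3\e,1/4-\delta\}g}\to0$ along a sequence of examples. Then $g\to\infty$, and \eqref{eq:smallt} shows that $t/g$ stays bounded away from $0$. We pass to subsequences so that all limits below exist. Then $2t/g\to h\in(0,1/2)$ and $\e\to\e_*\ge h/0.6$. We obtain a contradiction by proving $\e_*\le1.6h$. Take $N$ and $L$ as in Lemma \ref{lem:key}.

Suppose first that $|\lambda|\ge2\sqrt d$. Let $r\in\{N,N+1\}$ be even, and let $M=\lfloor g/r\rfloor\ge2$. As in \cite{GS}, use the Fej\'er polynomial $F=1+2\sum_{j=1}^{M-1}(1-j/M)T_{jr}$. It is nonnegative on $\mathbb R$ and at least $M$ outside $(-1,1)$. By \eqref{eq:window},
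$$M\e^2\le\langle u,F(A/2\sqrt d)u\rangle\le(1+o(1))\e.$$
Since $M\ge2g/(3r)$, this gives $\e_*\le1.5h$.

Otherwise $\lambda=2\sqrt d\cos\theta$, and by symmetry we may take $0<\theta\le\pi/2$. Put
$$\rho=\lim\frac N{2L}=\frac h{1-h}<1,\qquad x=\lim L\theta\in[0,\infty],\qquad\mu=\lim\frac{K_N(\theta)}{1-|\D_L(\theta)|}.$$
If $x\ge\pi$, then $\mu\le\kappa/(2-\kappa)<1.6$. If $x=0$, then $\mu=4\rho^2$. If $0<x<\pi$, then $\mu=\varphi(2\rho x)/\varphi(x)$ with $\varphi(x)=1-\sin x/x$. Now $\varphi$ increases on $(0,\pi]$, and $\varphi(x)/x^2=\int_0^12x^{-2}\sin^2(sx/2)\,ds$ decreases on $(0,2\pi]$. So $\mu\le\max\{1,4\rho^2\}$ in this case.

In all cases $\mu(1-0.6\rho)\le1.6$. Lemma \ref{lem:key} therefore gives
$$\e_*\le\frac{\rho\mu}{1+\rho\mu}\le\frac{1.6\rho}{1+\rho}=1.6h.\qedhere$$
\end{proof}

\section{Lower Bound}\label{sec:lb}
In this section we prove Theorem \ref{thm:lb}. Gluing two complete $d$-ary trees of depth $D$ along their leaves gives girth $2D/\log_d(2d-1)$ in \cite{AGS}. The loss comes from the many short paths between leaves. We change the trees so that these paths are rare enough to give girth nearly $2D$.

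As in \cite{GS}, the root of a $d$-ary tree has $d+1$ children. We call the leaves of a finite tree $\T$ \emph{ports} and partition them into classes. A \emph{gluing} is a graph obtained from two copies of $\T$ by identifying their ports through a class-preserving bijection.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\T$ have maximum degree at most $d+1$, and let $g\ge3$. Let $v$ be a function on $\T$ that vanishes at vertices of degree at most $d$ and satisfies $Av=\lambda v$ away from the ports. Suppose that $v$ is constant on the neighbors of each class. Suppose also that, in every gluing, each port is at distance more than $g$ from some port of its class. Then some gluing lies in a $(d+1)$-regular graph of girth at least $g$ on which the function equal to $v$ on one copy, $-v$ on the other, and $0$ elsewhere satisfies the eigenvector equation for $\lambda$.
\end{lemma}

We prove this at the end of the section. The distance hypothesis is checked as follows. Fix a small $\eta>0$ and let $y^2=e^{-\eta}/d$. Suppose that a class $Q$ satisfies
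\begin{equation}\label{eq:ports}
\sum_{q'\in Q\setminus\{q\}}y^{\dist_\T(q,q')}\le\vartheta<1\qquad(q\in Q),
\end{equation}
and is at distance more than $g$ from the other classes. A path between ports alternates between the two copies of $\T$. So at most $2y^{-g}/(1-\vartheta)$ ports lie within distance $g$ of a port of $Q$. If $|Q|\ge d^{D-O(1)}$, the hypothesis holds for $Q$ with
\begin{equation}\label{eq:girth}
g=\frac{2D}{1+\eta/\ln d}-O(1).
\end{equation}
Below we choose $\eta$ small in terms of $\delta$, then an integer $s$ large in terms of $\eta$, and let $D\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:lb}, part 1]
Start with the $d$-ary tree of even depth $D$, and extend it to level $D+2s-1$. Vertices at levels $D,D+2,\dots,D+2s-2$ get $d$ children, and vertices at the odd levels between them get one child. The ports form one class, of size at least $d^D$.

Let $v=0$ on odd levels and $v=(-1/d)^i$ on level $2i\le D$. On the later even levels, keep the absolute value $d^{-D/2}$ and alternate the sign. Then $Av=0$ away from the ports. Each even level from $2$ to $D$ has mass $(d+1)/d$, and all other levels together have mass $O(d^s)$.

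From a given port, $(d-1)d^{j-1}$ ports are at distance $2(2j-1)$ for $1\le j\le s$, and at most $d^{s+i}$ are at distance $2(2s-1+i)$ for $i\ge1$. So the sum in \eqref{eq:ports} is at most
$$e^{-\eta}\sum_{j\le s}(d-1)d^{-j}+d^{1-s}\sum_{i\ge1}e^{-\eta i}\le e^{-\eta}+d^{1-s}/\eta<1.$$
Lemma \ref{lem:glue} applies with $g$ as in \eqref{eq:girth}. The top $\e D+O(d^s)$ levels of the two copies carry at least an $\e$ fraction of the mass. They contain $O_{d,\delta}(d^{\e D})$ vertices, and $D\le(1/2+\delta)g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}, part 2]
Let $H=\lfloor\sqrt5D\rfloor$ and start with the $d$-ary tree of depth $D+H$. Below each vertex of level $D-s$, choose one vertex of level $D$ and delete its descendants. The classes are the orbits of the ports under root-preserving automorphisms.

The ports at level $D$ form one class of size at least $d^{D-s}$, at distance more than $2D$ from the others. For this class the sum in \eqref{eq:ports} is at most $\sum_{j>s}d^{j-s}y^{2j}\le d^{-s}/\eta<1$. Every other class has size at least $d^{D+H-s}$, which exceeds the size of any ball of radius $2D$. So the distance hypothesis holds with $g$ as in \eqref{eq:girth}.

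We next construct $v$. Fix an integer $i\ge1$. Let $\lambda=2\sqrt d\cos\theta$ with $\theta=\pi\xi/D$. Here $\xi$ ranges over a fixed closed interval centered at $i$, so short that it contains no other integer and $\sqrt5\xi$ is never an integer. Then $|\sin H\theta|$ is bounded below.

Below a non-port vertex of level $D$, the radial solution vanishing at the ports is proportional to $z^{-j}\sin j\theta$ at height $j$ above them. The ratio of its value at that vertex to the value required at the parent is $z\sin(H\theta)/\sin((H+1)\theta)\to z$. At a port the ratio is $0$. At higher vertices the eigenvector equation determines the ratios by
$$\varrho(x)=\Big(\lambda-\sum_{x'\text{ child of }x}\varrho(x')\Big)^{-1}.$$
As $\lambda\to2\sqrt d$, this recursion preserves the limit $z$ if all children have it, and gives a limit in $(0,z)$ at ancestors of a port of level $D$. So the common ratio $\varrho(\theta)$ at level $D-s$ is continuous and tends uniformly to some $\varrho_*\in(0,z)$.

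On levels $j\le D-s$, use the radial solution $v_j=z^j(\sin(j+1)\theta-d^{-1}\sin(j-1)\theta)$. The two pieces match when $v_{D-s}=\varrho(\theta)v_{D-s-1}$. After dividing by $(1-1/d)z^{D-s-1}$, this equation reads
$$(z-\varrho_*)\sin\pi\xi+o(1)=0.$$
By the intermediate value theorem it has a solution with $\xi\to i$. The resulting $v$ is invariant under automorphisms, so Lemma \ref{lem:glue} applies.

Up to a common constant, level $j\le D-s$ has mass $\sin^2(\pi ij/D)+o(1)$. Every deeper level has mass $o(1)$, uniformly, since $\sin\pi\xi\to0$ and $|\sin H\theta|$ is bounded below. For fixed $h\in(0,1)$, the fraction of the mass on the top $hD$ levels therefore tends to
$$2\int_0^h\sin^2(\pi ix)\,dx=h\Big(1-\frac{\sin2\pi ih}{2\pi ih}\Big).$$
Take $h=(1+\eta)\e/\kappa$, and choose $i$ so that $2\pi ih$ is within $\pi h$ of the maximizer defining $\kappa$. For small $\e$ the limit exceeds $\e$. These levels have $O(d^{hD})$ vertices, which is at most $d^{(\frac1{2\kappa}+\delta)\e g}$ for large $D$, by \eqref{eq:girth}.
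\end{proof}

\subsection{Proof of Lemma \ref{lem:glue}}
We follow the switching argument of \cite{AGS}. Choose a gluing with the largest girth $g_0$ and, subject to this, the fewest cycles of length $g_0$. Suppose that $g_0\le g$. Take a port $q$ on a shortest cycle and a port $r$ of the same class with $\dist(q,r)>g$. Let $q'$ and $r'$ be their neighbors in the first copy. Replace the edges $qq',rr'$ by $qr',rq'$. The result is a gluing in which the chosen cycle has been destroyed.

A new cycle using exactly one new edge contains an old path of length at least $g$. A new cycle using both contains either an old path from $\{q,q'\}$ to $\{r,r'\}$, of length at least $g-1$, or two old paths of length at least $g_0-1$ each. In every case it is longer than $g_0$. This contradicts the choice of gluing, so $g_0>g$.

The function $(v,-v)$ satisfies the eigenvector equation at the ports as well, because the two neighbors of a port have opposite values.

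It remains to make the graph regular. Take a second copy of the glued graph. For each vertex $x$, with copy $x'$, and each edge missing at $x$, take a fresh $(d+1)$-regular graph of girth at least $g$ \cite{ES}. Delete one of its edges $x_1x_2$, and add the edges $xx_1$ and $x'x_2$. The result is $(d+1)$-regular and has girth at least $g$. Extend the function by zero. New edges meet only vertices where it vanishes, so the eigenvector equation still holds. \qed

\end{document}
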